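\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{ethm}{Theorem}[section]
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\theoremstyle{remark}
\newtheorem{erem}[ethm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal dimensional contraction in Wasserstein distance for diffusion semigroups on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen both terms of Gentil's dimensional contraction inequality on a compact manifold satisfying $CD(R,m)$. First, we determine the best possible entropy term. Second, for $R<0$ we show that the dimension improves the exponential rate itself: up to a constant depending only on $m$, the factor $e^{-2Rt}$ can be replaced by $e^{-2R\frac{m-3}{m-1}t}$ if $m>5$, and by $(1+|R|t)^{3/2}e^{-R(m-1)t/4}$ if $m\leq5$. Hyperbolic manifolds show that the exponents are optimal in every integer dimension, and that the bounds are optimal up to the constant in every integer dimension but five.
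\end{abstract}

\section{Introduction}

By a theorem of von Renesse and Sturm \cite{vRS}, the Ricci curvature of a manifold is at least $R$ exactly when the heat flow multiplies Wasserstein distances by at most $e^{-Rt}$. This paper asks how much can be gained when the dimension is also known.

Let $(P_t)$ be the semigroup of $L=\Delta-\nabla\Psi\cdot\nabla$, with reversible measure $\mu=e^{-\Psi}dx$, and assume the curvature-dimension condition $CD(R,m)$. For two probability densities $f,g$ we write
$$
W_t=W_2(P_tf\mu,P_tg\mu),\qquad h_t=\Ent(P_tf)-\Ent(P_tg),
$$
where $\Ent(f)=\int f\log f\,d\mu$. The following dimensional estimates are known.

\begin{itemize}
\item Kuwada \cite{K15} and Erbar, Kuwada and Sturm \cite{EKS} compare two solutions at different times. Comparison functions of curvature $R/(m-1)$ appear, without an entropy term, in \cite{K15,KS}.
\item Extending the Euclidean result of \cite{BGG14}, Gentil \cite{G} proves on a compact manifold that
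\begin{equation}\label{gentil}
W_t^2\leq e^{-2Rt}W_0^2-\frac2m\int_0^te^{-2R(t-u)}h_u^2\,du .
\end{equation}
\item Bolley, Gentil, Guillin and Kuwada \cite{BGGK} show that \eqref{gentil} characterizes $CD(R,m)$, also on metric measure spaces. They refine it to
\begin{equation}\label{bggk}
s_{\frac Rm}\Big(\frac{W_t}2\Big)^2\leq e^{-2Rt}s_{\frac Rm}\Big(\frac{W_0}2\Big)^2-2m\int_0^te^{-2R(t-u)}\sinh^2\Big(\frac{h_u}{2m}\Big)du,
\end{equation}
where $s_\kappa$ solves $s''+\kappa s=0$, $s(0)=0$, $s'(0)=1$.
\item Aishwarya, Rotem and Shenfeld \cite{ARS} and Lin and Wang \cite{LinW} obtain matrix versions under nonnegative sectional or intermediate curvature.
\end{itemize}

Our goal is to optimize both terms of \eqref{gentil}. Theorem~\ref{thm-entropy} replaces $h_u^2/m$ by the largest possible function of $(W_u,h_u)$. It implies \eqref{gentil} and \eqref{bggk}, and it is strictly stronger than \eqref{bggk} when $R\neq0$.

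No entropy term helps for two nearby heat kernels on a homogeneous space, since they have the same entropy. In that case all these inequalities reduce, to first order in the distance, to the dimension-free factor $e^{-2Rt}$. Better factors are known in negative curvature under additional dissipativity assumptions, see \cite{W}. Theorem~\ref{thm-rate} needs no such assumption. With the normalization $R=-(m-1)$, it replaces $e^{2(m-1)t}$ by
$$
C_m\,e^{2(m-3)t}\quad\text{if }m>5,\qquad\qquad C_m\,(1+t)^{3/2}e^{(m-1)^2t/4}\quad\text{if }m\leq5 .
$$
For integer $m\neq5$ this is, up to the constant, the behaviour of hyperbolic space. The number $m-3$ can be seen in the upper half-space model, where a horizontal coordinate $x_1$ is harmonic and $\Delta|\nabla x_1|^2=-2(m-3)|\nabla x_1|^2$.

The first theorem comes from the dissipation of $W_2$ along the optimal map, as in \cite{BGG12}, together with the splitting of the Jacobian in \cite{CMS,S}. The second uses the Eulerian formulation, as in \cite{OW,G}. Its main ingredient is a coercive inequality which extracts a gain from the off-diagonal part of the Hessian in Bochner's formula. We apply it to time averages of the solution over windows which are first widened and then shrunk to a point.

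Section~\ref{sec-frame} gives the setting and the statements. Section~\ref{sec-coercive} contains the coercive inequalities and some auxiliary gradient estimates. The two theorems are proved in Sections~\ref{sec-proof1} and~\ref{sec-proof2}.

\section{Framework and main results}\label{sec-frame}

\subsection{Geometric tools}

\noindent{\bf Conventions.} As in \cite{G}, $M$ is a smooth, compact, connected $n$-dimensional Riemannian manifold without boundary, $\Psi$ is smooth and $\mu$ is a probability measure. Integrals over $M$ are taken with respect to $\mu$. Let $R\in\R$ and $m\geq n$, with $m>1$. We assume throughout the condition $CD(R,m)$, that is,
\begin{equation}\label{cd}
\mathrm{Ric}+\nabla^2\Psi\geq R+\frac1{m-n}\nabla\Psi\otimes\nabla\Psi ,
\end{equation}
with $\Psi$ constant if $m=n$. We put
$$k=m-1 .$$
The letters $c,C$ denote positive constants which depend only on $m$ and may change from line to line.

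\medskip
\noindent{\bf Bochner's inequality.} Let $\Gamma_2(\phi)=\frac12L|\nabla\phi|^2-\nabla\phi\cdot\nabla L\phi$. Given a unit vector $e$, let $\phi_{ee}=\nabla^2\phi(e,e)$ and let $\xi$ be the component of $\nabla^2\phi(e,\cdot)$ orthogonal to $e$. Then
\begin{equation}\label{bochner}
\Gamma_2(\phi)\geq R|\nabla\phi|^2+\phi_{ee}^2+2|\xi|^2+\frac1k(L\phi-\phi_{ee})^2\geq R|\nabla\phi|^2+\frac1m(L\phi)^2 .
\end{equation}
Indeed, in Bochner's formula we bound the block of $\nabla^2\phi$ on $e^\perp$ by means of its trace, and use \eqref{cd} and $\frac{x^2}{n-1}+\frac{y^2}{m-n}\geq\frac{(x+y)^2}k$.

\medskip
\noindent{\bf Classical bounds.} Suppose that $R=-k$. We use the gradient bound and the local Poincar\'e inequalities \cite[Thm.~4.7.2]{BGL},
\begin{gather}
|\nabla P_t\phi|^2\leq e^{2kt}P_t|\nabla\phi|^2,\label{be}\\
\frac{1-e^{-2kt}}k|\nabla P_t\phi|^2\leq P_t(\phi^2)-(P_t\phi)^2\leq\frac{e^{2kt}-1}kP_t|\nabla\phi|^2 .\label{poinc}
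\end{gather}
If $u=e^w$ is a positive solution of $\dot u=Lu$ for $t\geq 0$ (a dot is a time derivative), the Li--Yau inequality \cite{LY,Li} gives, for $\alpha>1$,
\begin{equation}\label{ly}
|\nabla w|^2-\alpha\dot w\leq m\alpha^2\Big(\frac1{2t}+\frac k{\alpha-1}\Big).
\end{equation}
It yields the following Harnack inequalities, for $\psi\geq0$ and $s\geq1$:
\begin{equation}\label{harnack}
P_s\psi\leq CP_t\psi\quad\text{if }s\leq t\leq s+2,\qquad P_s\psi(x)\leq CP_{s+1}\psi(y)\quad\text{if }d(x,y)\leq1 .
\end{equation}

\subsection{The Wasserstein distance}

For smooth functions $\rho>0$ and $\sigma$ with $\int\sigma=0$, set
$$
\cE(\rho,\sigma)=\sup_\phi\int\big(2\phi\sigma-|\nabla\phi|^2\rho\big),\qquad \cF(\rho,\sigma)=\int\frac{\sigma^2}\rho .
$$
Both functionals are jointly convex. The supremum is attained at a smooth solution $\phi$ of
$$\rho L\phi+\nabla\rho\cdot\nabla\phi=-\sigma,$$
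which we call the potential of $(\rho,\sigma)$, and then $\cE=\int|\nabla\phi|^2\rho$. Along a smooth path,
\begin{equation}\label{deriv}
\frac d{ds}\cE(\rho_s,\sigma_s)=2\int\phi_s\,\partial_s\sigma_s-\int|\nabla\phi_s|^2\,\partial_s\rho_s .
\end{equation}
For smooth positive densities, $W_2^2(f\mu,g\mu)$ is the infimum of $\int_0^1\cE(\rho_s,\partial_s\rho_s)ds$ over smooth paths of positive densities from $f$ to $g$, see \cite{OW}. Therefore, for fixed $t$ and $K$, each of the following statements implies the next one:
\begin{enumerate}
\item[(a)] $|\nabla P_t\phi|^2\leq KP_t|\nabla\phi|^2$ for all smooth $\phi$;
\item[(b)] $\cE(P_t\rho,P_t\sigma)\leq K\cE(\rho,\sigma)$ for all $(\rho,\sigma)$;
\item[(c)] $W_t^2\leq KW_0^2$ for all probability densities $f,g$.
\end{enumerate}
The first implication uses the symmetry of $P_t$, and the second an approximation of $f$ and $g$. Conversely, (c) implies (a) by Kuwada's duality \cite{K10}.

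\subsection{Main results}

Let $c_\kappa=s_\kappa'$. For $K\in\R$, $N>0$, $b\in\R$ and $r\geq0$ with $Kr^2<N\pi^2$, put
$$
F_{K,N}(r,b)=\frac{2Nr}{s_{K/N}(r)}\Big(\cosh\frac bN-c_{K/N}(r)\Big),
$$
where $r/s_{K/N}(r)=1$ at $r=0$. For $Rr^2<k\pi^2$ and $h\in\R$, define
\begin{equation}\label{phi}
\Phi(r,h)=\min_{a+b=h}\big\{F_{0,1}(r,a)+F_{R,m-1}(r,b)\big\},\qquad\Theta(r,h)=\Phi(r,h)-Rr^2 .
\end{equation}

\begin{ethm}[Optimal entropy term]\label{thm-entropy}
Under \eqref{cd}, for all probability densities $f,g$ and all $t\geq0$,
\begin{equation}\label{main1}
W_t^2\leq e^{-2Rt}W_0^2-2\int_0^te^{-2R(t-u)}\,\Theta(W_u,h_u)\,du .
\end{equation}
Moreover
\begin{equation}\label{compare}
\Phi(r,h)\geq F_{R,m}(r,h)\geq Rr^2+\frac{h^2}m,
\end{equation}
and the first inequality is strict when $Rr\neq0$.

If $m\geq2$ is an integer, $\Theta$ cannot be improved at any point. More precisely, if \eqref{main1} holds with a continuous function $\widetilde\Theta$ on all compact $m$-dimensional manifolds of constant curvature $R/(m-1)$, then $\widetilde\Theta\leq\Theta$.
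\end{ethm}

The differential forms of \eqref{main1}, \eqref{bggk} and \eqref{gentil} bound $-\frac12\frac d{dt}W_t^2$ from below by the three members of \eqref{compare}, in that order. Thus \eqref{main1} implies both earlier inequalities.

\begin{ethm}[Optimal rate in negative curvature]\label{thm-rate}
Assume \eqref{cd} with $R<0$. Put $\tau=|R|t/(m-1)$ and
$$
B_m(\tau)=\begin{cases}e^{2(m-3)\tau}&\text{if }m>5,\\ (1+\tau)^{3/2}e^{(m-1)^2\tau/4}&\text{if }1<m\leq5.\end{cases}
$$
There is a constant $C_m$, depending only on $m$, such that for all probability densities $f,g$ and all $t\geq0$,
\begin{equation}\label{main2}
W_2^2(P_tf\mu,P_tg\mu)\leq C_m\,B_m(\tau)\,W_2^2(f\mu,g\mu).
\end{equation}
Conversely, let $m\geq2$ be an integer and $t\geq0$. Suppose that $W_t^2\leq KW_0^2$ for all $f,g$, on all compact $m$-dimensional manifolds of constant curvature $R/(m-1)$. Then $K\geq c\,B_m(\tau)$ if $m\neq5$, and $K\geq c\,(1+\tau)^{1/2}e^{4\tau}$ if $m=5$.
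\end{ethm}

\begin{erem}
The factor in \eqref{gentil} is $e^{2(m-1)\tau}$, so the exponent in \eqref{main2} is strictly smaller for every finite $m$. The two theorems may be combined, by using \eqref{main1} up to any time $s\leq t$ and \eqref{main2} afterwards. For $R>0$ the long time behaviour is governed by the spectral gap, and we do not discuss it.
\end{erem}

\begin{erem}
We do not decide whether hyperbolic space has exactly the largest constant at each fixed time. For $m=5$ we obtain the optimal exponent, but the power of $\tau$ is only located between $1/2$ and $3/2$. Unlike \cite{BGGK}, we do not treat metric measure spaces.
\end{erem}

\section{Coercive inequalities}\label{sec-coercive}

\subsection{Along a geodesic}

\begin{elem}\label{lem-ode}
Let $\ell\in C^2([0,1])$ satisfy $\ell(0)=0$ and $\ell''\leq-\ell'^2/N-Kr^2$. Then $Kr^2<N\pi^2$ and
$$\ell'(0)-\ell'(1)\geq F_{K,N}(r,\ell(1)).$$
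Equality holds exactly when $\ell''=-\ell'^2/N-Kr^2$. When $Kr^2<N\pi^2$, this equation has a solution with $\ell(0)=0$ and any prescribed value $\ell(1)$.
\end{elem}

\begin{proof}
With $\kappa=K/N$, the positive function $u=e^{\ell/N}$ satisfies $u''+\kappa r^2u\leq0$. By Sturm's comparison, $\kappa r^2<\pi^2$ and
$$
u(s)\geq\bar u(s)=\frac{s_\kappa((1-s)r)+u(1)s_\kappa(sr)}{s_\kappa(r)}>0
$$
(with the obvious meaning if $r=0$). Hence $u'(0)\geq\bar u'(0)$ and $u'(1)\leq\bar u'(1)$, strictly unless $u=\bar u$. Finally $N\big(\bar u'(0)-\bar u'(1)/\bar u(1)\big)=F_{K,N}(r,\ell(1))$.
\end{proof}

\begin{elem}\label{lem-phi}
The inequalities \eqref{compare} hold, and the first is strict when $Rr\neq0$. The function $\Phi$ is convex in the variables $(r^2,h)$.
\end{elem}

\begin{proof}
Let $(a,b)$ attain the minimum in \eqref{phi}. Let $\ell_1,\ell_2$ vanish at $0$ and solve
\begin{equation}\label{model}
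\ell_1''=-\ell_1'^2,\quad\ell_1(1)=a,\qquad\ell_2''=-\ell_2'^2/k-Rr^2,\quad\ell_2(1)=b .
\end{equation}
Their sum $\ell$ satisfies $\ell'(0)-\ell'(1)=\Phi(r,h)$ and $\ell''\leq-\ell'^2/m-Rr^2$. Lemma~\ref{lem-ode} gives $\Phi\geq F_{R,m}$. Equality requires $\ell_2'\equiv k\ell_1'$, which forces $Rr^2=0$ by \eqref{model}. Integrating the equation $-\ell''=\ell'^2/m+Rr^2$ with $\ell(0)=0$ and $\ell(1)=h$ gives $F_{R,m}\geq Rr^2+h^2/m$.

For convexity we use the expansions
$$
\frac r{s_\kappa(r)}=\prod_{j\geq1}\Big(1-\frac{\kappa r^2}{j^2\pi^2}\Big)^{-1},\qquad
-\frac{r\,c_\kappa(r)}{s_\kappa(r)}=-1+2\sum_{j\geq1}\Big(\frac{j^2\pi^2}{j^2\pi^2-\kappa r^2}-1\Big).
$$
For either sign of $\kappa$, the first function is log-convex in $r^2$ and the second is convex in $r^2$. Hence $F_{K,N}$ is convex in $(r^2,b)$. Convexity is preserved by the partial minimization in \eqref{phi}.
\end{proof}

\subsection{For the potential}

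In the rest of this section $R=-k$ and $k>4$. We set
$$
\lambda=2(k-2),\qquad\beta=\frac4{k^2-4},\qquad\alpha_0=\frac{2(k-2)}{k-4}>2 .
$$
The next inequality is the source of the exponent $\lambda=2(m-3)$.

\begin{eprop}[Coercive estimate]\label{prop-coercive}
If $\phi$ is the potential of $(\rho,\sigma)$, then
\begin{equation}\label{coercive}
c\int(L\phi)^2\rho-\int|\nabla\phi|^2(L+\lambda)\rho\leq\beta\int|\nabla\phi|^2\Big(\frac{|\nabla\rho|^2}\rho-(k-2)^2\rho\Big)+C\cF(\rho,\sigma).
\end{equation}
\end{eprop}

\begin{proof}
At each point choose a unit vector $e$ with $\nabla\phi=|\nabla\phi|e$. Let $a=\phi_{ee}$ and $\xi$ be as in \eqref{bochner}, and write
$$|\nabla\phi|\,\nabla\log\rho=ze+\zeta,\quad\zeta\perp e,\qquad s=\sigma/\rho .$$
The equation of the potential reads $L\phi=-(z+s)$. Put
$$
X=-\frac12\int|\nabla\phi|^2L\rho=\int(az+\xi\cdot\zeta)\rho,\qquad
Y=\int|\nabla\phi|^2\frac{|\nabla\rho|^2}\rho=\int(z^2+|\zeta|^2)\rho .
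$$
Integration by parts gives $\int\Gamma_2(\phi)\rho=-X-\int\sigma L\phi$. By \eqref{bochner},
$$
X\leq k\cE-\int\Big[a^2+2|\xi|^2+\frac{(a+z+s)^2}k-s(z+s)\Big]\rho .
$$
Let $\theta=1/(k-2)$ and add $4\theta X-2\theta^2Y$ to both sides. This gives
\begin{equation}\label{squares}
(1+4\theta)X-2\theta^2Y-k\cE\leq-\int\Big[2|\xi-\theta\zeta|^2+q(a,z)+\frac{s(2a+2z+s)}k-s(z+s)\Big]\rho,
\end{equation}
where $q(a,z)=a^2+(a+z)^2/k-4\theta az+2\theta^2z^2$. The determinant of $q$ is $\frac{k^2-2k-2}{k(k-2)^2}>0$, so $q$ is positive definite. The bracket in \eqref{squares} is therefore at least $c(z+s)^2-Cs^2$. Multiply \eqref{squares} by $2/(1+4\theta)=2(k-2)/(k+2)$. The left side becomes $2X-\beta Y-(\lambda-\beta(k-2)^2)\cE$, and \eqref{coercive} follows.
\end{proof}

\subsection{Auxiliary gradient estimates}

To use \eqref{coercive} we need a parabolic counterpart of the sharp gradient bound of Li and Wang for positive eigenfunctions \cite{LW}; see \cite{YZ} for such estimates on hyperbolic spaces. We prove the form that we need. For $\alpha\in I=[\alpha_0-1,\alpha_0+1]$ put
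$$
G_\alpha=\frac{k\alpha}{2(\alpha-1)},\qquad A_\alpha=(\alpha-1)G_\alpha^2,\qquad\lambda_\alpha=\frac{\alpha-2}\alpha G_\alpha^2 .
$$
One checks that $\lambda_{\alpha_0}=\lambda$, and that $A_\alpha-\lambda\alpha$ has a critical point at $\alpha_0$, with value $(k-2)^2$. Hence
\begin{equation}\label{tangent}
A_\alpha-\lambda\alpha\leq(k-2)^2+C(\alpha-\alpha_0)^2,\qquad\alpha\in I .
\end{equation}

\begin{elem}\label{lem-max}
There is $\eta=\eta(m)>0$ with the following property. Let $\alpha\in I$, $\eps\geq0$, and let $u=e^w$ be a smooth positive solution of $\dot u=Lu$ on $[0,T]\times M$ such that
$$\ddot w\geq-\eps-\eta(\dot w+\lambda_\alpha)^2 .$$
Then $|\nabla w|^2-\alpha\dot w\leq A_\alpha+C(\eps+t^{-2})$ for $1\leq t\leq T$.
\end{elem}

\begin{proof}
Let $G=|\nabla w|$ and $Q=G^2-\alpha\dot w$. Since $\dot w=Lw+G^2$, we have
\begin{equation}\label{evol}
\dot Q-LQ-2\nabla w\cdot\nabla Q=-2\Gamma_2(w).
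\end{equation}
By \eqref{ly}, $Q\leq A_\alpha+C_1$ for $t\geq1$, with $C_1=C_1(m)$. Let $\delta(t)=K(\eps+t^{-2})$, where $K>C_1$ will be chosen large. The constants below do not depend on $K$ or $\eta$.

At $t=1$ we have $Q<A_\alpha+\delta$. Suppose that equality occurs for the first time at some $(t,x)$. There $\delta\leq C_1$, so $t\geq\sqrt{K/C_1}$ and
$$\eps+|\dot\delta|\leq CK^{-1/2}\delta .$$
Also $\nabla Q=0$, $LQ\leq0$ and $\dot Q\geq\dot\delta$. So \eqref{evol} gives
\begin{equation}\label{small}
\Gamma_2(w)\leq CK^{-1/2}\delta .
\end{equation}
The equality $Q=A_\alpha+\delta$ gives
\begin{equation}\label{touch}
-Lw=kG+\frac{\alpha-1}\alpha(G-G_\alpha)^2+\frac\delta\alpha\geq\frac{A_\alpha}\alpha,\qquad
\alpha(\dot w+\lambda_\alpha)=G^2-G_\alpha^2-\delta .
\end{equation}
By \eqref{bochner}, $\Gamma_2(w)\geq A_\alpha^2/(m\alpha^2)-kG^2$. For large $K$, \eqref{small} therefore forces $G\geq G_1$ for some $G_1=G_1(m)>0$.

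Take $e=\nabla w/G$. From $\partial_eQ=0$ we get $2Gw_{ee}=\alpha\partial_e\dot w$. Thus
$$\dot\delta\leq\dot Q=2G\partial_e\dot w-\alpha\ddot w=\frac4\alpha G^2w_{ee}-\alpha\ddot w .$$
With the hypothesis and \eqref{touch}, this gives
$$
4G^2w_{ee}\geq-CK^{-1/2}\delta-\eta(G^2-G_\alpha^2-\delta)^2 .
$$
Since $G\geq G_1$ and $\delta\leq C_1$, it follows that
$$
w_{ee}\geq-C(K^{-1/2}+\eta)\delta-C\eta(G-G_\alpha)^2 .
$$
If $\eta$ is small and $K$ is large, \eqref{touch} now gives $w_{ee}-Lw\geq kG+\delta/(2\alpha)$. By \eqref{bochner},
$$
\Gamma_2(w)\geq-kG^2+\frac1k\Big(kG+\frac\delta{2\alpha}\Big)^2\geq\frac{G_1}\alpha\,\delta .
$$
This contradicts \eqref{small} for large $K$.
\end{proof}

The hypothesis on $\ddot w$ is automatic for large times. To see this we iterate the Li--Yau inequality, as Lin and Zhang do for ancient solutions \cite{LZ}.

\begin{elem}\label{lem-convex}
If $u=e^w$ is a smooth positive solution of $\dot u=Lu$ on $[0,\infty)\times M$, then $\ddot w\geq-C(1+|\dot w|)/t$ for $t\geq1$.
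\end{elem}

\begin{proof}
Fix $(t,x)$ and an integer $N\geq3$, and let $b=2m(k+N/t)$. By \eqref{ly} with $\alpha=2$, the operator $\partial_t+b$ maps a nonnegative solution to a solution which is nonnegative after a delay $t/(2N)$. By induction, $U(s)=e^{bs}u(s,x)$ has nonnegative derivatives of orders $0,\dots,N$ on $[t/2,t]$.

Expand $U$, $U'$ and $U''$ by Taylor's formula at $t/2$, with integral remainder involving $U^{(N)}$. We obtain a positive measure $\nu$ on pairs $(j,y)$, carried by $\{y=t/2\}\cup\{j=N-1\}$, such that
$$
U(t)=\int d\nu,\qquad U'(t)=\int\frac jy\,d\nu,\qquad U''(t)=\int\frac{j(j-1)}{y^2}\,d\nu .
$$
Here $\nu$ has mass $U^{(j)}(t/2)(t/2)^j/j!$ at $(j,t/2)$ for $j<N$, and density $U^{(N)}(t-y)y^{N-1}/(N-1)!$ for $j=N-1$ and $0<y<t/2$. By the Cauchy--Schwarz inequality, at time $t$,
$$
\frac{U'^2}U\leq U''+\int\frac j{y^2}\,d\nu\leq U''+\frac2tU'+\frac{U''}{N-2}.
$$
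With $p=U'/U=\dot w+b\geq0$, this yields $\ddot w=U''/U-p^2\geq-p^2/(N-1)-2p/t$. Choose $N=\lceil3t(1+|\dot w(t,x)|)\rceil$. Then $p\leq C(1+|\dot w|)$, and the lemma follows.
\end{proof}

\begin{elem}\label{lem-ly}
Let $\rho>0$ be smooth and $\rho_t=e^{\lambda t}P_t\rho$. For $t\geq2$ and $\alpha\in I$,
$$
\frac{|\nabla\rho_t|^2}{\rho_t}-(k-2)^2\rho_t\leq\alpha\dot\rho_t+C\Big((\alpha-\alpha_0)^2+\frac1t\Big)\rho_t .
$$
\end{elem}

\begin{proof}
By Lemma~\ref{lem-convex}, $w=\log P_s\rho$ satisfies $\ddot w\geq-C/t-\eta(\dot w+\lambda_\alpha)^2$ for $s\in[t/2,t]$. Apply Lemma~\ref{lem-max} with time origin $t/2$, and then \eqref{tangent}.
\end{proof}

\section{Proof of Theorem~\ref{thm-entropy}}\label{sec-proof1}

\noindent{\bf Contraction inequality.} For $t>0$ the densities $P_tf$ and $P_tg$ are smooth and positive, and $t\mapsto W_t^2$ is locally Lipschitz. Fix a time at which it is differentiable, and write $f,g$ for the densities at that time. Let $\varphi,\psi$ be semiconvex Kantorovich potentials, so that
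$$\varphi(x)+\psi(y)+\tfrac12d^2(x,y)\geq0,$$
with equality along the optimal map $T=\exp\nabla\varphi$. We have $\frac12W_s^2\geq-\int\varphi P_{s-t}f-\int\psi P_{s-t}g$ for $s\geq t$, with equality at $s=t$. The same bound holds for $s<t$, with the densities at time $s$. Hence
\begin{equation}\label{dissip}
\frac12\frac d{dt}W_t^2=-\int\varphi Lf-\int\psi Lg\leq-\int fL\varphi-\int gL\psi .
\end{equation}
In the last member the Hessians are taken in the sense of Alexandrov. The singular parts are nonnegative and have been dropped.

We use the following facts from \cite{CMS}, valid for almost every $x$. The point $Tx$ is not in the cut locus of $x$. Along $\gamma_s=\exp_x(s\nabla\varphi(x))$, the Jacobi matrix $J$ with $J(0)=\mathrm{Id}$ and $J'(0)=\nabla^2\varphi(x)$ is invertible on $[0,1]$. With
$$\ell(s)=\log\det J(s)+\Psi(x)-\Psi(\gamma_s),$$
the Jacobian equation reads $\ell(1)=\log f(x)-\log g(Tx)$. Finally, the differential of $T^{-1}=\exp\nabla\psi$ at $Tx$ is $J(1)^{-1}$, so the Jacobi matrix of the reverse transport is $J(1-s)J(1)^{-1}$. In particular
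\begin{equation}\label{ends}
L\varphi(x)=\ell'(0),\qquad L\psi(Tx)=-\ell'(1).
\end{equation}

Let $r=d(x,Tx)$, and work in a parallel orthonormal frame with $\gamma'=re_1$. The symmetric matrix $V=J'J^{-1}$ satisfies $V'+V^2+\mathcal R=0$, where $\mathcal R_{11}=0$ and $\mathrm{tr}\,\mathcal R=\mathrm{Ric}(\gamma',\gamma')$. Set $\ell_1(s)=\int_0^sV_{11}$ and $\ell_2=\ell-\ell_1$. Then $\ell_1''=-\sum_jV_{1j}^2\leq-\ell_1'^2$, and by \eqref{cd},
$$
\ell_2''=-\sum_{i\geq2}\sum_jV_{ij}^2-(\mathrm{Ric}+\nabla^2\Psi)(\gamma',\gamma')\leq-\frac{\ell_2'^2}k-Rr^2 .
$$
Lemma~\ref{lem-ode}, applied to $\ell_1$ and $\ell_2$, gives $Rr^2<k\pi^2$ and $\ell'(0)-\ell'(1)\geq\Phi(r,\ell(1))$. By \eqref{dissip} and \eqref{ends},
\begin{equation}\label{pointwise}
\frac12\frac d{dt}W_t^2\leq-\int\Phi\Big(d(x,Tx),\log\frac{f(x)}{g(Tx)}\Big)f(x)\,d\mu(x).
\end{equation}
Under $f\mu$, the means of $d^2(x,Tx)$ and $\log(f/g\circ T)$ are $W_t^2$ and $h_t$. Lemma~\ref{lem-phi} and Jensen's inequality give
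$$\frac d{dt}W_t^2\leq-2RW_t^2-2\Theta(W_t,h_t).$$
Integrate from $\eps$ to $t$ and let $\eps\to0$, using $\Theta\geq0$. This proves \eqref{main1}.

\medskip
\noindent{\bf Optimality.} Fix $(r,h)$; by continuity we may assume $r>0$. Let $\kappa=R/k$ and let $M$ be a compact $m$-manifold of constant curvature $\kappa$, whose injectivity radius at some point $x_0$ exceeds $r$. We may take a sphere, a large torus, or a hyperbolic manifold as in Section~\ref{sec-optimal}. Choose $y_0$ at distance $r$ from $x_0$.

With $a,b,\ell_1,\ell_2$ as in \eqref{model}, the matrix $J=\mathrm{diag}(e^{\ell_1},e^{\ell_2/k},\dots,e^{\ell_2/k})$ is a Jacobi matrix along the geodesic from $x_0$ to $y_0$. Take a smooth $\varphi$ with $\nabla\varphi(x_0)=\exp_{x_0}^{-1}y_0$ and $\nabla^2\varphi(x_0)=J'(0)$. Then $T=\exp\nabla\varphi$ is a local diffeomorphism at $x_0$.

The Hessian of $\varphi+\frac12d^2(\cdot,y_0)$ at $x_0$ has the positive eigenvalues $e^a$ and $re^{b/k}/s_\kappa(r)$. So there is a small closed ball $B$ around $x_0$ on which $\varphi+\frac12d^2(\cdot,y)$ is strictly convex, for all $y$ near $y_0$. Its minimum point is $T^{-1}y$. Define
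$$
\psi(y)=\max_{x\in B}\big(-\varphi(x)-\tfrac12d^2(x,y)\big),\qquad\tilde\varphi(x)=\max_{y\in M}\big(-\psi(y)-\tfrac12d^2(x,y)\big).
$$
Then $\tilde\varphi=\varphi$ near $x_0$, and $\psi$ is smooth near $y_0$.

Let $f$ be a smooth density supported near $x_0$, and let $g\mu=T_\#(f\mu)$. We have
$$\tfrac12W_t^2\geq-\int\tilde\varphi P_tf-\int\psi P_tg,$$
with equality at $t=0$. By \eqref{ends}, the derivative of the right side at $t=0$ is $-\int(\ell'(0)-\ell'(1))f$. If \eqref{main1} holds with $\widetilde\Theta$, we deduce
$$
RW_0^2+\widetilde\Theta(W_0,h_0)\leq\int(\ell'(0)-\ell'(1))f .
$$
As the support of $f$ shrinks to $x_0$, the pair $(W_0,h_0)$ tends to $(r,h)$ and the right side tends to $\Phi(r,h)$. Hence $\widetilde\Theta(r,h)\leq\Theta(r,h)$.\qed

\begin{erem}
Let $S(f)$ be the standard deviation of $\log f$ under $f\mu$. By \eqref{pointwise} and \eqref{compare}, the term $h_u^2$ in \eqref{gentil} may also be replaced by $h_u^2+(S(P_uf)-S(P_ug))^2$. This is an improvement even when $R=0$.
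\end{erem}

\section{Proof of Theorem~\ref{thm-rate}}\label{sec-proof2}

After rescaling the metric we may assume that $R=-k$, so that $\tau=t$. For bounded $t$, \eqref{main2} follows from \eqref{be}.

\subsection{The case $m\leq5$}

Put $D(t)=(1+t)^{3/2}e^{k^2t/4}$.

\begin{elem}\label{lem-harnack}
For $\psi\geq0$ and $1\leq s\leq t$, we have $P_s\psi\leq CD(t-s)P_t\psi$.
\end{elem}

\begin{proof}
By \eqref{harnack} we may assume that $T=t-s-1\geq1$, and then
$$
P_t\psi(x)\geq P_T\mathbf 1_{B(x,1)}(x)\inf_{B(x,1)}P_{s+1}\psi\geq c\,P_T\mathbf 1_{B(x,1)}(x)\,P_s\psi(x).
$$
The distance $r$ to $x$ satisfies $Lr\leq k\coth r$, see \cite{Q}. By the comparison argument of \cite{CY}, $P_T\mathbf 1_{B(x,1)}(x)$ is at least the mass of $[0,1]$ under the heat kernel of $\partial_r^2+k\coth r\,\partial_r$ started at $0$. With respect to $\sinh^kr\,dr$, this kernel is a constant multiple of
$$
\int_0^\infty e^{-T(y^2+k^2/4)}\varphi_y(r)\,|\mathbf c(y)|^{-2}dy ,
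$$
see \cite{Koo}. Here the Jacobi functions satisfy $|\varphi_y|\leq1$ and $\varphi_0>0$. The Plancherel density $|\mathbf c(y)|^{-2}$ grows polynomially and is equivalent to a positive multiple of $y^2$ at $0$. The mass of $[0,1]$ is therefore at least $c/D(T)$.
\end{proof}

Let $\phi$ be smooth and $\Lambda=P_2\phi-P_1\phi$. By Jensen's inequality, \eqref{harnack} and \eqref{poinc},
$$
\Lambda(x)^2\leq P_1\big[(\phi-P_2\phi(x))^2\big](x)\leq CP_2\big[(\phi-P_2\phi(x))^2\big](x)\leq CP_2|\nabla\phi|^2(x).
$$
By \eqref{poinc} again, $|\nabla P_j\Lambda|^2\leq CP_j(\Lambda^2)\leq CP_{j+2}|\nabla\phi|^2$ for $j\geq1$. For an integer $N\geq3$ we have $P_N\phi=P_2\phi+\sum_{j=1}^{N-2}P_j\Lambda$. Using \eqref{be} and Lemma~\ref{lem-harnack},
$$
|\nabla P_N\phi|\leq C\sum_{j=2}^N\big(P_j|\nabla\phi|^2\big)^{1/2}\leq C\sum_{j=2}^ND(N-j)^{1/2}\big(P_N|\nabla\phi|^2\big)^{1/2}\leq C\big(D(N)P_N|\nabla\phi|^2\big)^{1/2}.
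$$
The fractional part of $t$ is handled by \eqref{be}. Thus (a) holds with $K=CD(t)$, which gives \eqref{main2}.

\subsection{The case $m>5$}

We prove (b) with $K=Ce^{\lambda t}$. Let $\cE(\rho,\sigma)=1$, and put $\rho_t=e^{\lambda t}P_t\rho$ and $\sigma_t=P_t\sigma$. Since $\cE(\rho_t,\sigma_t)=e^{-\lambda t}\cE(P_t\rho,P_t\sigma)$, we must show that
\begin{equation}\label{goal}
\cE(\rho_t,\sigma_t)\leq C .
\end{equation}
For $t\geq1$ and any smooth $\psi$, \eqref{poinc} gives
$$\Big(\int\psi\sigma_t\Big)^2=\Big(\int\sigma P_t\psi\Big)^2\leq\int|\nabla P_t\psi|^2\rho\leq C\int\psi^2P_t\rho .$$
Taking $\psi=\sigma_t/P_t\rho$, we get
\begin{equation}\label{source}
\cF(\rho_t,\sigma_t)\leq Ce^{-\lambda t},\qquad t\geq1 .
\end{equation}
A direct use of \eqref{coercive} and Lemma~\ref{lem-ly} would lose a power of $t$, because of the error $1/t$ in that lemma. We avoid this loss by averaging in time.

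\medskip
\noindent{\bf Moving an average.} Let $\omega$ be a compactly supported probability measure on $[y_0,\infty)$, with $y_0\geq1$. Let $v$ be a continuous function on its support, with values in $[1/2,2]$. Set
$$
H_s=\int\rho_{y+sv(y)}\,d\omega(y),\qquad\Sigma_s=\int\sigma_{y+sv(y)}\,d\omega(y).
$$

\begin{elem}\label{lem-move}
Suppose that, for some $\eps\geq0$ and all $s\in[0,S]$,
\begin{equation}\label{hyp}
\beta\Big(\frac{|\nabla H_s|^2}{H_s}-(k-2)^2H_s\Big)\leq(1+\beta\alpha_0)\partial_sH_s-(L+\lambda)H_s+\eps H_s .
\end{equation}
Then $\cE(H_S,\Sigma_S)\leq e^{\eps S}\big(\cE(H_0,\Sigma_0)+Ce^{-\lambda y_0}\big)$.
\end{elem}

\begin{proof}
Let $\phi$ be the potential of $(H_s,\Sigma_s)$. Inserting \eqref{hyp} in \eqref{coercive}, the terms in $(L+\lambda)H_s$ cancel, and
$$
c\int(L\phi)^2H_s-(1+\beta\alpha_0)\int|\nabla\phi|^2\partial_sH_s\leq\eps\,\cE(H_s,\Sigma_s)+C\cF(H_s,\Sigma_s).
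$$
We have $\partial_s\Sigma_s=L\widetilde\Sigma_s$, where $\widetilde\Sigma_s=\int v(y)\sigma_{y+sv(y)}d\omega(y)$. In \eqref{deriv}, the term $2\int\widetilde\Sigma_sL\phi$ is absorbed by $\int(L\phi)^2H_s$ at the cost of $C\cF(H_s,\widetilde\Sigma_s)$. By convexity and \eqref{source}, both $\cF(H_s,\Sigma_s)$ and $\cF(H_s,\widetilde\Sigma_s)$ are at most $Ce^{-\lambda(y_0+s/2)}$. Hence
$$
\frac d{ds}\cE(H_s,\Sigma_s)\leq\eps\,\cE(H_s,\Sigma_s)+Ce^{-\lambda(y_0+s/2)},
$$
and we conclude by Gronwall's lemma.
\end{proof}

\noindent{\bf Widening the window.} Fix an integer $N\geq\max(3,1/\eta)$. For $j\geq0$, let $\chi_j$ be the probability density proportional to $\sin^N(2^{-j}\pi y)$ on $[0,2^j]$. It is of class $C^2$ on $\R$, and on $(0,2^j)$ it satisfies
\begin{equation}\label{chi}
\chi_j''=\Big(1-\frac1N\Big)\frac{\chi_j'^2}{\chi_j}-N\pi^24^{-j}\chi_j .
\end{equation}
The measure $\omega_j=\chi_0*\dots*\chi_j$ is supported in $[0,2^{j+1}]$. For $t\geq0$ put
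$$
H^j_t=\int\rho_{t+y}\,d\omega_j(y),\qquad e_j(t)=\cE\Big(H^j_t,\int\sigma_{t+y}\,d\omega_j(y)\Big).
$$
We can write $H=H^j_t$ as $\int\chi_j(y-t)\tilde\rho_y\,dy$ with $\tilde\rho_y>0$. So \eqref{chi} and the Cauchy--Schwarz inequality give
$$\ddot H\geq\Big(1-\frac1N\Big)\frac{\dot H^2}H-N\pi^24^{-j}H .$$
Thus $w=\log H-\lambda t$ satisfies $\ddot w\geq-N\pi^24^{-j}-\eta(\dot w+\lambda)^2$, and $e^w$ solves the heat equation. Lemma~\ref{lem-max} with $\alpha=\alpha_0$ gives, for $t\geq2^j$,
$$
\frac{|\nabla H|^2}H-(k-2)^2H\leq\alpha_0\dot H+C4^{-j}H .
$$
Since $\dot H=(L+\lambda)H$, this is \eqref{hyp} with $v=1$ and $\eps=C4^{-j}$. Lemma~\ref{lem-move} yields
\begin{equation}\label{translate}
e_j(t)\leq\exp(C4^{-j}t)\big(e_j(2^j)+Ce^{-\lambda2^j}\big),\qquad t\geq2^j .
\end{equation}
By the convexity of $\cE$, we have $e_{j+1}(t)\leq\int e_j(t+y)\chi_{j+1}(y)dy$. Therefore
$$
e_{j+1}(2^{j+1})\leq\sup_{[2^{j+1},2^{j+2}]}e_j\leq\exp(C2^{-j})\big(e_j(2^j)+Ce^{-\lambda2^j}\big).
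$$
Moreover $e_0(1)\leq C$, by convexity and \eqref{be}. The errors are summable, so $\sup_je_j(2^j)\leq C$. Going back to \eqref{translate},
\begin{equation}\label{wide}
e_j(t)\leq C\qquad\text{for }2^j\leq t\leq4^j .
\end{equation}

\noindent{\bf Shrinking the window.} Let $t$ be large, and choose $j$ with $\sqrt t\leq2^j<2\sqrt t$. Let $\omega$ be the translate of $\omega_j$ by $t/2$, and take
$$S=t/2,\qquad v(y)=2(t-y)/t .$$
Then $(H_S,\Sigma_S)=(\rho_t,\sigma_t)$, while $\cE(H_0,\Sigma_0)=e_j(t/2)\leq C$ by \eqref{wide}.

On the support of $\omega$ we have $|v-1|\leq8/\sqrt t$. Define $\alpha(y)$ by
$$1+\beta\alpha(y)=v(y)(1+\beta\alpha_0).$$
Then $|\alpha(y)-\alpha_0|\leq C/\sqrt t$, and in particular $\alpha(y)\in I$. Apply Lemma~\ref{lem-ly} with the exponent $\alpha(y)$ at the time $y'=y+sv(y)\geq t/2$. Since $\dot\rho_{y'}=(L+\lambda)\rho_{y'}$, we obtain
$$
\beta\Big(\frac{|\nabla\rho_{y'}|^2}{\rho_{y'}}-(k-2)^2\rho_{y'}\Big)\leq(1+\beta\alpha_0)v(y)\dot\rho_{y'}-(L+\lambda)\rho_{y'}+\frac Ct\rho_{y'} .
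$$
Integrate with respect to $\omega$. By the convexity of $\rho\mapsto|\nabla\rho|^2/\rho$, this gives \eqref{hyp} with $\eps=C/t$. Now $\eps S\leq C$, so Lemma~\ref{lem-move} proves \eqref{goal}, and hence \eqref{main2}.

\subsection{Optimality}\label{sec-optimal}

Let $m\geq2$ be an integer and let $K$ be as in the statement. Then (a) holds on every compact hyperbolic $m$-manifold.

By \cite{Bor} and residual finiteness, there is a decreasing sequence $(\Gamma_j)$ of torsion-free cocompact lattices in the isometry group of $\mathbb H^m$, with trivial intersection. The injectivity radius of $\mathbb H^m/\Gamma_j$ at the image of a fixed point $o$ tends to infinity. For $\phi\in C_c^\infty(\mathbb H^m)$, apply (a) to $\sum_{\gamma\in\Gamma_j}\phi\circ\gamma$ and let $j\to\infty$. The translates of the support are eventually disjoint, and the terms with $\gamma\neq\mathrm{id}$ form tails of convergent series. We obtain (a) on $\mathbb H^m$. Using cut-off functions, it extends to bounded smooth $\phi$ with bounded gradient.

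In polar coordinates $(r,\vartheta)$ around $o$, take
$$
\phi=U(r)\vartheta_1,\qquad U(r)=\frac1{\sinh^kr}\int_0^r\sinh^ky\,dy .
$$
The function $U$ is bounded and satisfies $(U'\sinh^kr)'=kU\sinh^{k-2}r$. Hence $\phi$ is bounded and harmonic, $|\nabla\phi|(o)=1/m$, and $|\nabla\phi|\leq Ce^{-r}$. Since $P_t\phi=\phi$, (a) gives
$$m^{-2}\leq K\,P_t|\nabla\phi|^2(o).$$
This settles the case $t\leq1$. For $t\geq1$ we use the heat kernel bound of Davies and Mandouvalos \cite{DM},
$$
p_t(r)\leq Ct^{-m/2}(1+r)(1+r+t)^{(m-3)/2}e^{-k^2t/4-kr/2-r^2/4t}.
$$
It gives
$$
P_t|\nabla\phi|^2(o)\leq Ct^{-m/2}e^{-k^2t/4}\int_0^\infty(1+r)(1+r+t)^{(m-3)/2}e^{(k/2-2)r-r^2/4t}\,dr .
$$
The integral is carried by $r\approx1$ if $k<4$, by $r\approx\sqrt t$ if $k=4$, and by $r=(k-4)t+O(\sqrt t)$ if $k>4$. In these three cases the right side is at most
$$Ct^{-3/2}e^{-k^2t/4},\qquad Ct^{-1/2}e^{-4t},\qquad Ce^{-2(k-2)t},$$
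respectively. This gives the stated lower bounds on $K$.\qed

\end{document}
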